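\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\as}{\text{a.s.}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Voff}{V_{\mathrm{offline}}}
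\newcommand{\Vsw}{V_{\mathrm{SW}}}
\newcommand{\law}{\xrightarrow[n\to\infty]{\ \mathcal L\ }}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Recursive estimation of simplex medians\\ with the efficiency of the offline estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider one-pass estimation of the Oja median and related simplex medians in $\R^d$. Godichon-Baggioni and Sall\'e recently proved asymptotic normality for an averaged sliding-window stochastic gradient estimator. For the Oja median, their theorem assumes a density bound, moments of order greater than two and a H\"older-type remainder, and the limiting covariance exceeds that of the offline estimator. We construct a recursive estimator that attains the offline covariance, which is optimal, and obeys the law of the iterated logarithm with the exact constant. Only a second moment and a quadratic expansion of the objective function at its minimizer are assumed. The estimator uses $O(d)$ operations per observation on average, and its storage may grow arbitrarily slowly. With bounded storage, the offline covariance can be approached as closely as desired. We also prove limit theorems for the sliding-window recursion itself without any density assumption.
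\end{abstract}

\section{Introduction}

Multivariate medians locate a distribution on $\R^d$ while limiting the influence of outlying observations. The spatial median minimizes the expected distance to one observation. The affine-equivariant median of \citet{Oja83} minimizes the expected volume of the simplex spanned by the candidate point and $d$ observations. \citet{DP22} place both in a family indexed by the number $\ell\in\{1,\ldots,d\}$ of random vertices. Following \citet{GS26}, we call its members \emph{simplex medians}.

The offline estimator minimizes a $U$-statistic with $\binom n\ell$ terms. Its asymptotic normality follows from convexity, a second moment and twice differentiability of the population objective function at the minimizer \citep{Niemiro92,Bose98}. The number of terms can be reduced by using incomplete $U$-statistics \citep{Blom76,Janson84}, also within stochastic gradient methods \citep{PCB15}. When the tuples are drawn at random, however, the offline variance is recovered only if their number grows faster than $n$. \citet{KZ21} showed that a number of tuples of order $n$, or even smaller, suffices to estimate the mean of a fixed kernel efficiently, provided that the stored sample is first divided into homogeneous groups.

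For data arriving in a stream, averaged stochastic gradient descent \citep{PJ92} matches the offline covariance when $\ell=1$ \citep{CCZ13}. For general $\ell$, \citet{GS26} compute each gradient from the last $\ell$ observations. Their main result, Theorem~3.2, gives almost sure rates and central limit theorems for this sliding-window recursion and its average. It assumes a density bounded by a multiple of $(1+\norm x)^{-d-\nu}$, with $\gamma\nu>2$, where $\gamma<1$ is the step-size exponent. It also assumes a Taylor remainder of order $1+\alpha$ for the gradient, with $\gamma(1+\alpha)>1$. For $\ell<d$, the density may be replaced by moment and inverse-distance conditions. When $\ell\geq2$, the limiting covariance is larger than the offline one. They list as open problems the Oja median under weaker distributional assumptions and the recursive estimation of the limiting covariance.

We improve both the hypotheses and the conclusion of that theorem. Our main result, Theorem~\ref{th:main}, concerns a corrected recursion. It requires no density, no moment beyond the second and no rate for the Taylor remainder. The estimator differs from the offline estimator by $o_{\Prob}(n^{-1/2})$, so that its limiting covariance is the smallest possible for a regular estimator, and this covariance is estimated along the way. Its cost is $O(nd)$, compared with $O(nd\ell)$ for the sliding window. The price is a table whose size must tend to infinity, at an arbitrarily slow rate. With a table of fixed size and cost $O(nd\ell)$, we obtain a family of covariances that decreases from the sliding-window one to the offline one. A second result, Theorem~\ref{th:sw}, concerns the unmodified recursion and removes the density assumption for every $\ell$, including $\ell=d$.

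Several ingredients come from earlier work. The idea that grouping similar observations restores efficiency is that of \citet{KZ21}. We use it in a different form, as a control variate learned from the stream by a partitioning estimate \citep[Chapter~4]{GKKW02}, for a kernel that depends on the unknown parameter. Our estimator is an average of one-step estimators \citep{Bickel75,vdLL14}, with a finite-difference Hessian as in \citet{Venter67} and \citet{Wei87}. For smooth losses and $\ell=1$, efficiency without a H\"older condition on the Hessian was obtained by variance reduction; see \citet{LMWJ22} and the subsequent preprint arXiv:2407.10955, which also shows that plain averaging can then be suboptimal. The proof of Theorem~\ref{th:sw} follows the linearization of \citet{GS26}. The new step there is a bound on the overlap error that uses convexity instead of integral geometry.

Section~\ref{sec:framework} introduces the setting. Section~\ref{sec:results} presents the estimators, the limit theorems and the comparison of covariances and costs, and Section~\ref{sec:examples} treats two examples. All proofs are in the appendices.

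\section{Framework}\label{sec:framework}

\noindent\emph{Notation.}\enspace
The Euclidean and operator norms are $\norm\cdot$ and $\norm\cdot_{\op}$, the canonical basis is $e_1,\ldots,e_d$, and $\preceq$ is the Loewner order. For a function $f$, $\norm f_2$ is the $L^2$ norm under $P$ or $P^{\otimes\ell}$, and $\norm f_\infty$ is the supremum norm. The letter $C$ denotes a finite constant that may change from line to line.

\subsection{Simplex medians and the offline estimator}

Fix $d\geq2$ and $1\leq\ell\leq d$. The observations $X_1,X_2,\ldots$ are independent with law $P$ on $\R^d$. We put $\F_k\coloneqq\sigma(X_1,\ldots,X_k)$, $\bX\coloneqq(X_1,\ldots,X_\ell)$ and $Z_k\coloneqq(X_{k-\ell+1},\ldots,X_k)$ for $k\geq\ell$. For $\bx\in(\R^d)^\ell$, let $\ell L(\bx)$ be the $(\ell-1)$-dimensional volume of the convex hull of $\bx$, with $L\equiv1$ if $\ell=1$. Let $\pi_{\bx}$ be the orthogonal projection onto the affine span of $\bx$. The volume of the simplex with vertices $\bx$ and $u$, and a subgradient of this convex function of $u$, are
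\[
 g(\bx;u)\coloneqq L(\bx)\norm{u-\pi_{\bx}u}
 \quad\text{and}\quad
 h(\bx;u)\coloneqq L(\bx)\frac{u-\pi_{\bx}u}{\norm{u-\pi_{\bx}u}},
\]
with $h(\bx;u)\coloneqq0$ if $u=\pi_{\bx}u$. Both are symmetric in $x_1,\ldots,x_\ell$. Moreover, $\norm{h(\bx;u)}\leq L(\bx)$, and $g(\bx;\cdot)$ is $L(\bx)$-Lipschitz. A simplex median is a minimizer of
\[
 G(u)\coloneqq\E[g(\bX;u)].
\]
The case $\ell=d$ is the Oja median. The offline estimator $\widehat\mu_n$ is a measurable minimizer of the average $\widehat G_n(u)$ of $g(X_{i_1},\ldots,X_{i_\ell};u)$ over $1\leq i_1<\cdots<i_\ell\leq n$. It is defined arbitrarily when there is no minimizer.

\subsection{Assumptions on the distribution}

\begin{assumption}\label{ass:moment}
The function $G$ is finite and $\E[L(\bX)^2]<\infty$.
\end{assumption}

\begin{assumption}\label{ass:quad}
There exist $\mu^*\in\R^d$ and a symmetric positive definite matrix $H$ such that
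$G(\mu^*+u)=G(\mu^*)+\frac12u^\top Hu+o(\norm u^2)$ as $u\to0$.
\end{assumption}

Assumption~\ref{ass:moment} holds if $\E[\norm{X_1}^2]<\infty$, because $L(\bx)+g(\bx;0)\leq C\prod_i(1+\norm{x_i})$. Both assumptions follow from the hypotheses of Theorem~3.2 or Proposition~3.3 of \citet{GS26}. They are essentially those of the offline theory of \citet{Bose98}. We set
\[
 \Phi(u)\coloneqq\E[h(\bX;u)],\qquad h^*\coloneqq h(\cdot;\mu^*),\qquad
 \delta(t)\coloneqq\sup_{\norm v\leq t}\norm{\Phi(\mu^*+v)-Hv}.
\]
The vector $\Phi(u)$ is a subgradient of $G$ at $u$. By Lemma~\ref{lem:convex}, $\mu^*$ is the unique minimizer of $G$, $\Phi(\mu^*)=0$ and $\delta(t)=o(t)$ as $t\to0$.

\subsection{Limiting covariances}

The Hoeffding decomposition of $h^*$ reads
\[
 h^*(\bX)=\sum_{\varnothing\ne I\subseteq\{1,\ldots,\ell\}}\psi_{|I|}\bigl((X_i)_{i\in I}\bigr),
\]
where each $\psi_r$ is symmetric and integrates to zero in each argument. In particular, $\psi_1(X_1)=\E[h^*(\bX)\mid X_1]$. We write $\Var(\psi_r)$ for the covariance matrix of $\psi_r(X_1,\ldots,X_r)$, and set $\zeta_1\coloneqq\Var(\psi_1)$ and
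\[
 \Sigma\coloneqq\ell^2\zeta_1+\sum_{r=2}^\ell w_r\Var(\psi_r),
 \qquad w_r\coloneqq\binom\ell r+2\binom\ell{r+1}.
\]
This is the long-run covariance of $(h^*(Z_k))_k$; see \eqref{eq:longrun}. The limiting covariances of the offline estimator and of the averaged sliding-window estimator are
\[
 \Voff\coloneqq\ell^2H^{-1}\zeta_1H^{-1}\quad\text{and}\quad\Vsw\coloneqq H^{-1}\Sigma H^{-1}.
\]
For a sub-$\sigma$-field $\A$ of the Borel $\sigma$-field of $\R^d$, let $h^{\A}$ and $\psi_r^{\A}$ be the conditional expectations of $h^*$ given $\A^{\otimes\ell}$ and of $\psi_r$ given $\A^{\otimes r}$, under the product laws. We define
\begin{equation}\label{eq:SigmaA}
 \Sigma_{\A}\coloneqq\ell^2\zeta_1+\sum_{r=2}^\ell w_r\Var(\psi_r-\psi_r^{\A})
 =\Sigma-\sum_{r=2}^\ell w_r\Var(\psi_r^{\A}).
\end{equation}
The two expressions agree because $\psi_r^{\A}$ and $\psi_r-\psi_r^{\A}$ are uncorrelated.

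\section{Recursive estimators and asymptotic results}\label{sec:results}

We fix $\mu_0\in\R^d$, $c_\gamma>0$ and $1/2<\gamma<1$, and put $\gamma_n\coloneqq c_\gamma n^{-\gamma}$. Random values of $(\mu_0,c_\gamma)$ that are independent of the data can be handled by conditioning.

\subsection{The sliding-window recursion without a density}

The recursion of \citet{GS26} starts from $\mu_0=\cdots=\mu_{\ell-1}$. For $n\geq\ell$,
\begin{equation}\label{eq:sw}
 \mu_n\coloneqq\mu_{n-1}-\gamma_nh(Z_n;\mu_{n-1}),\qquad
 \bar\mu_n\coloneqq\frac1{n-\ell+1}\sum_{k=\ell}^n\mu_k.
\end{equation}

\begin{theorem}\label{th:sw}
Suppose that Assumptions~\ref{ass:moment} and~\ref{ass:quad} hold.
\begin{enumerate}[label=(\roman*)]
\item With $V_H\coloneqq\int_0^\infty e^{-tH}\Sigma e^{-tH}\,dt$, we have
$\gamma_n^{-1/2}(\mu_n-\mu^*)\law\mathcal N_d(0,V_H)$.
\item If $\E[L(\bX)^q]<\infty$ for some $q>2/\gamma$, then $\norm{\mu_n-\mu^*}^2=O(n^{-\gamma}\log n)$ almost surely.
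\item If $\E[L(\bX)^q]<\infty$ for some $q>2\gamma/(2\gamma-1)$, and $\delta(t)=O(t^{1+\alpha})$ as $t\to0$ for some $\alpha\in(0,1]$ with $\gamma(1+\alpha)>1$, then
\[
 \norm{\bar\mu_n-\mu^*}^2=O\Bigl(\frac{\log\log n}n\Bigr)\quad\as
 \qquad\text{and}\qquad
 \sqrt n(\bar\mu_n-\mu^*)\law\mathcal N_d(0,\Vsw).
\]
\end{enumerate}
\end{theorem}

Assertions (i) and (ii) contain the statements about $\mu_n$ in Theorem~3.2 and Proposition~3.3 of \citet{GS26}. Assertion (iii) replaces their density bound by a stronger moment condition, so it does not contain their statement about $\bar\mu_n$ for every pair $(q,\gamma)$. The next estimator is free of all these restrictions.

\subsection{The corrected recursion}

The excess of $\Vsw$ over $\Voff$ comes from the terms $\psi_r$ with $r\geq2$. We remove them by subtracting from the gradient a piecewise constant approximation of $h^*$ and adding back only the additive part of this approximation.

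Let $M\geq1$ be an integer. Let $\cP_0,\cP_1,\ldots$ be deterministic finite Borel partitions of $\R^d$, each refining or equal to the preceding one, whose cardinalities $K_j$ satisfy
\begin{equation}\label{eq:growth}
 K_j^\ell=O(2^{j/4}).
\end{equation}
From now on, $\A$ is the $\sigma$-field that they generate. For example, for an integer $s\geq0$, let $\mathcal Q_s$ consist of the dyadic cubes of side $2^{-s}$ in $[-s,s)^d$ and the complement of their union. We may take $\cP_j=\mathcal Q_{s_j}$, where $s_j$ increases to infinity slowly enough for \eqref{eq:growth}, and otherwise as slowly as we wish. Then $\A$ is the Borel $\sigma$-field.

We put $n_j\coloneqq M\ell d(2^j-1)$ and $\epsilon_j\coloneqq1/(j+1)$. \emph{Stage} $j\geq0$ consists of the indices $n_j<k\leq n_{j+1}$. During this stage, we keep fixed a point $\theta_j$, a matrix $A_j$ and two functions $t_j:(\R^d)^\ell\to\R^d$ and $a_j:\R^d\to\R^d$. Initially, $\theta_0\coloneqq\mu_0$, $A_0\coloneqq I_d$, $t_0\coloneqq0$ and $a_0\coloneqq0$. For $k$ in stage $j$, let $\chi_k\coloneqq1$ if $M$ divides $k$ and $k\geq n_j+\ell$, and $\chi_k\coloneqq0$ otherwise. The corrected gradient is
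\begin{equation}\label{eq:Y}
 Y_k\coloneqq a_j(X_k)+M\chi_k\bigl(h(Z_k;\theta_j)-t_j(Z_k)\bigr),
\end{equation}
where the second term is not evaluated if $\chi_k=0$. With $\widetilde\mu_0\coloneqq\mu_0$, the estimator is defined, for $n$ in stage $j$, by
\begin{equation}\label{eq:estimator}
 \widetilde\mu_n\coloneqq\widetilde\mu_{n-1}+\frac1n\bigl(\theta_j-A_jY_n-\widetilde\mu_{n-1}\bigr).
\end{equation}

The quantities for the next stage are learned from the \emph{training windows} $Z_{iM\ell}$, $i\geq1$. These windows are disjoint, and $d2^j$ of them lie in stage $j$. On them we run the pilot recursion
\[
 \mu_0^{\mathrm{SGD}}\coloneqq\mu_0,\qquad
 \mu_i^{\mathrm{SGD}}\coloneqq\mu_{i-1}^{\mathrm{SGD}}-\gamma_ih(Z_{iM\ell};\mu_{i-1}^{\mathrm{SGD}}).
\]
At the end of stage $j$, we make the following updates.
\begin{enumerate}
\item The point $\theta_{j+1}$ is the projection of $\widetilde\mu_{n_{j+1}}$ onto the closed ball of radius $\epsilon_{j+1}$ centered at the current pilot iterate.
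\item For $1\leq m\leq d$, column $m$ of a matrix $\widehat H_j$ is the average of
\[
 \frac{h(Z_{iM\ell};\theta_j+\epsilon_je_m)-h(Z_{iM\ell};\theta_j-\epsilon_je_m)}{2\epsilon_j}
\]
over the $2^j$ training windows of the stage with $i\equiv m\pmod d$. We set $A_{j+1}\coloneqq\widehat H_j^{-1}$, or $A_{j+1}\coloneqq I_d$ if $\widehat H_j$ is singular.
\item Let $y_j(\bx)$ be the projection of $h(\bx;\theta_j)$ onto the closed ball of radius $j+1$ centered at $0$. On each cell of the product partition $\cP_j^\ell$, the function $t_{j+1}$ equals the average of $y_j$ over the training windows of the stage that fall in this cell, or $0$ if there are none.
\item With $Q_j$ the empirical law of all the observations of the stage, we set $a_{j+1}\coloneqq\Lambda_{Q_j}t_{j+1}$, where
\[
 \Lambda_Qt(x)\coloneqq\sum_{i=1}^\ell\int t(x_1,\ldots,x_{i-1},x,x_{i+1},\ldots,x_\ell)\prod_{m\ne i}Q(dx_m)-(\ell-1)\int t\,dQ^{\otimes\ell}.
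\]
\end{enumerate}
These updates need only running sums and cell counts, and no past observation other than the current window.

\subsection{Rates and limit distributions}

\begin{theorem}\label{th:main}
Under Assumptions~\ref{ass:moment} and~\ref{ass:quad},
$\norm{\widetilde\mu_n-\mu^*}^2=O(n^{-1}\log\log n)$ almost surely. Moreover, the following assertions hold.
\begin{enumerate}[label=(\roman*)]
\item If $\A$ is the Borel $\sigma$-field, then, for every $M\geq1$,
\begin{gather*}
 \sqrt n(\widetilde\mu_n-\mu^*)\law\mathcal N_d(0,\Voff),\qquad
 \sqrt n(\widetilde\mu_n-\widehat\mu_n)\xrightarrow[n\to\infty]{\ \Prob\ }0,\\
 \limsup_{n\to\infty}\frac{n\norm{\widetilde\mu_n-\mu^*}^2}{2\log\log n}=\norm{\Voff}_{\op}\quad\as,
\end{gather*}
and $\widehat V_j\coloneqq A_j\bigl(\int a_ja_j^\top\,dQ_{j-1}\bigr)A_j^\top$ converges to $\Voff$ almost surely.
\item If $M=1$, then, for every $\A$,
\[
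 \sqrt n(\widetilde\mu_n-\mu^*)\law\mathcal N_d\bigl(0,H^{-1}\Sigma_{\A}H^{-1}\bigr).
\]
\end{enumerate}
\end{theorem}

The theorem holds for every $\gamma\in(1/2,1)$, since the step sizes enter only through the pilot. When $\Voff$ is nonsingular, assertion (i) provides asymptotic confidence ellipsoids computed in the same pass as the estimate.

\begin{remark}
The proofs of both theorems use only that $g(\bx;u)$ is symmetric in $\bx$, convex and $L(\bx)$-Lipschitz in $u$, with a symmetric measurable subgradient $h$. They therefore apply to any such loss function satisfying Assumptions~\ref{ass:moment} and~\ref{ass:quad}.
\end{remark}

\subsection{Comparison with the sliding-window and offline estimators}

By \eqref{eq:SigmaA},
\[
 \Voff\preceq H^{-1}\Sigma_{\A}H^{-1}\preceq\Vsw.
\]
If $\cP_j=\{\R^d\}$ for all $j$, the right inequality is an equality. Thus Theorem~\ref{th:main}(ii) recovers the rate and covariance of \citet{GS26}, with bounded storage, under Assumptions~\ref{ass:moment} and~\ref{ass:quad} alone. If $\cP_j=\mathcal Q_s$ for all $j$, the storage is still bounded, and martingale convergence shows that the covariance decreases to $\Voff$ as $s\to\infty$. For $\ell\geq2$, the difference $\Vsw-\Voff$ is positive definite under the density bound of \citet[Lemma~3.5]{GS26}. The gain is then strict in every direction, both in Theorem~\ref{th:main}(i) and for every sufficiently fine fixed grid.

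The next proposition identifies $-\ell H^{-1}\psi_1$ as the efficient influence function.

\begin{proposition}\label{prop:optimal}
Suppose that Assumptions~\ref{ass:moment} and~\ref{ass:quad} hold. Let $v$ be a bounded measurable function with $\int v\,dP=0$, and let $\mu_s^*$ be a simplex median of the law $(1+sv)P$. Then, as $s\to0$,
\[
 \mu_s^*=\mu^*-s\,\ell H^{-1}\E[v(X_1)\psi_1(X_1)]+o(s).
\]
\end{proposition}

Such functions $v$ are dense in the space of centered elements of $L^2(P)$. By the convolution theorem \citep[Theorem~25.20]{vdV98}, the limit law of any estimator that is regular along these paths has covariance at least $\Voff$. The covariance in Theorem~\ref{th:main}(i) therefore cannot be improved by a regular estimator, online or offline.

\subsection{Computational cost}

We use the grids $\mathcal Q_s$, for which a cell is located in $O(d)$ operations. Within a stage it suffices to accumulate the $Y_k$, because
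\begin{equation}\label{eq:sum}
 n\widetilde\mu_n=n_j\widetilde\mu_{n_j}+(n-n_j)\theta_j-A_j\sum_{k=n_j+1}^nY_k.
\end{equation}
The estimate is then available at any time in $O(d^2)$ operations. An index with $\chi_k=0$ costs $O(d)$. An index with $\chi_k=1$ needs at most four evaluations of $h$ on the same window, which cost $O(d\ell^2)$ by Gram--Schmidt orthogonalization. With $M=\ell^2$, the total is $O(nd)$. With $M=1$ and affinely independent windows, the updating formulas of \citet[Appendix~G]{GS26} give $O(nd\ell)$. The end of stage $j$ costs $O(d^3+d\ell K_j^\ell)$. By \eqref{eq:growth}, these contributions add up to $O(n^{1/4})$ for fixed $d$ and $\ell$. The leading terms are as follows.

\begin{center}
\begin{tabular}{llll}
\toprule
Estimator & Covariance & Operations & Storage\\
\midrule
$\bar\mu_n$ & $\Vsw$ & $O(nd\ell)$ & $O(d\ell)$\\
$\widetilde\mu_n$, $M=1$, fixed grid with $K$ cells & $H^{-1}\Sigma_{\A}H^{-1}$ & $O(nd\ell)$ & $O(d^2+dK^\ell)$\\
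$\widetilde\mu_n$, $M=\ell^2$, refining grids & $\Voff$ & $O(nd)$ & $O(d^2+dK_j^\ell)$\\
\bottomrule
\end{tabular}
\end{center}

This comparison is asymptotic in $n$. The table $t_j$ has $K_{j-1}^\ell$ entries, so in high dimension a very large sample may be needed before the gain is visible.

\section{Two planar examples}\label{sec:examples}

Let $d=\ell=2$, and let $P$ be rotation-invariant with no atom at $0$. If $J$ is the matrix such that $\det(x,y)=x^\top Jy$, then $h(x_1,x_2;0)=\frac12\sgn(\det(x_1,x_2))J(x_1-x_2)$ almost surely. Hence, with $\mu^*=0$,
\[
 \psi_1(x)=-\frac{\E\norm{X_1}}\pi\frac x{\norm x},\qquad
 \zeta_1=\frac{(\E\norm{X_1})^2}{2\pi^2}I_2,\qquad
 \Sigma=\frac{\E[\norm{X_1}^2]}4I_2+2\zeta_1.
\]

For the standard Gaussian law, $G(u)=\frac{\sqrt\pi}2\E|u^\top e-T|$, where $e$ is uniform on the unit circle and $T\sim\mathcal N(0,1/2)$ is independent of $e$. Thus $H=I_2/2$, $\Vsw=(2+2/\pi)I_2$ and $\Voff=(4/\pi)I_2$. The correction divides the limiting variance by $(\pi+1)/2\approx2.07$.

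The uniform law on the unit circle has no density, so it is not covered by the limit theorems of \citet{GS26}. The chord through two observations has length $2\sin\phi$ and equation $x^\top e=\cos\phi$, where $\phi$ is uniform on $(0,\pi)$ and independent of the uniform direction $e$. For $\norm u\leq1$,
\[
 G(u)=\frac1\pi\E\int_{-1}^1|u^\top e-t|\,dt=\frac1\pi\Bigl(1+\frac{\norm u^2}2\Bigr).
\]
All the assertions of Theorems~\ref{th:sw} and~\ref{th:main} apply, with $H=I_2/\pi$, $\Vsw=(1+\pi^2/4)I_2$ and $\Voff=2I_2$.

\section*{Conclusion}

Simplex medians can be estimated in one pass and in linear time with the same first-order accuracy as offline, under the assumptions of the offline theory. We do not know whether the offline covariance can be attained exactly with bounded storage, nor whether the moment condition in Theorem~\ref{th:sw}(iii) can be weakened to $q>2/\gamma$. Finite-sample bounds, and control variates better suited to high dimension than a grid, also remain to be studied.

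\appendix
\section{Proofs for the recursive estimators}

Assumptions~\ref{ass:moment} and~\ref{ass:quad} are in force in all the appendices. The auxiliary lemmas used below are in Appendices~\ref{sec:convex} and~\ref{sec:tools}, where the functions $\omega$ and $\kappa$ and the weights $\Pi_{n,k}$ and $p_{n,k}$ are defined.

\subsection{Proof of Theorem~\ref{th:sw}}

Put $\Delta_k\coloneqq\mu_k-\mu^*$. Theorem~3.1 of \citet{GS26} states that $\Delta_k\to0$ almost surely whenever $G$ has a unique minimizer and $\E[L(\bX)^2]<\infty$. It applies here by Lemma~\ref{lem:convex}(a). Fix $k_0\geq2\ell$ with $\gamma_{k_0}\norm H_{\op}\leq1/2$. For $k\geq k_0$, let $W_k\coloneqq\sum_{i=k-\ell+1}^kL(Z_i)$. The law of $W_k$ does not depend on $k$, and $\E[W_k^2]<\infty$. By \eqref{eq:sw},
\begin{equation}\label{eq:increment}
 \norm{\mu_{k-1}-\mu_{k-\ell}}\leq2\gamma_kW_k.
\end{equation}

\smallskip\noindent\emph{Decomposition of the gradient.}\enspace
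We write
\begin{equation}\label{eq:split}
 h(Z_k;\mu_{k-1})=H\Delta_{k-1}+\xi_k+D_k+R_k,
\end{equation}
where $\xi_k\coloneqq h^*(Z_k)$, $D_k\coloneqq h(Z_k;\mu_{k-\ell})-\Phi(\mu_{k-\ell})-\xi_k$ and
\[
 R_k\coloneqq\bigl(h(Z_k;\mu_{k-1})-h(Z_k;\mu_{k-\ell})\bigr)+\bigl(\Phi(\mu_{k-\ell})-H\Delta_{k-\ell}\bigr)+H(\mu_{k-\ell}-\mu_{k-1}).
\]
Since $Z_k$ is independent of $\F_{k-\ell}$, we have $\E[D_k\mid\F_{k-\ell}]=0$ and $\E[\norm{D_k}^2\mid\F_{k-\ell}]\leq\kappa(\mu_{k-\ell})$. By \eqref{eq:increment} and Lemma~\ref{lem:convex}(c), for every $r>0$,
\begin{equation}\label{eq:R}
 \norm{R_k}\leq\omega(Z_k;\mu_{k-\ell},r)+2W_k\ind_{\{2\gamma_kW_k>r\}}+\delta(\norm{\Delta_{k-\ell}})+2\norm H_{\op}\gamma_kW_k.
\end{equation}
Iterating \eqref{eq:sw} gives
\begin{equation}\label{eq:variation}
 \Delta_n=\Pi_{n,k_0}\Delta_{k_0}-\sum_{k=k_0+1}^n\gamma_k\Pi_{n,k}(\xi_k+D_k+R_k).
\end{equation}

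\smallskip\noindent\emph{A localized second moment.}\enspace
For $N\geq k_0$, let $\tau_N\coloneqq\inf\{k\geq N:\norm{\Delta_k}>1\}$. The events $\{\tau_N=\infty\}$ increase to an event of probability one. Fix $N$ and let $I_k\coloneqq\ind_{\{\tau_N>k-\ell\}}$, which is $\F_{k-\ell}$-measurable and nonincreasing in $k$. The subgradient inequality, the Lipschitz property of $g$ and \eqref{eq:increment} give
\[
 \norm{\Delta_k}^2\leq\norm{\Delta_{k-1}}^2-2\gamma_k\bigl(g(Z_k;\mu_{k-\ell})-g(Z_k;\mu^*)\bigr)+5\gamma_k^2W_k^2.
\]
For $k\geq N+\ell$, we multiply by $I_k$ and take expectations. By Lemma~\ref{lem:convex}(a) with $R=1$,
\[
 x_k\coloneqq\E[I_k\norm{\Delta_k}^2]\leq\E[I_k\norm{\Delta_{k-1}}^2]-2c_1\gamma_k\E[I_k\norm{\Delta_{k-\ell}}^2]+C\gamma_k^2.
\]
Since $2\norm{\Delta_{k-\ell}}^2\geq\norm{\Delta_{k-1}}^2-8\gamma_k^2W_k^2$ and $I_k\leq I_{k-1}$, we obtain $x_k\leq(1-c_1\gamma_k)x_{k-1}+C\gamma_k^2$ for large $k$. Lemma~\ref{lem:weights}(a), in dimension one, yields $x_k=O(\gamma_k)$. Hence
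\begin{equation}\label{eq:L2}
 \E[I_k\norm{\Delta_{k-\ell}}^2]\leq x_{k-\ell}=O(\gamma_k).
\end{equation}
Conditioning on $\F_{k-\ell}$ in the first term of \eqref{eq:R} and using Lemma~\ref{lem:convex}(c), we also get, for every $r>0$,
\begin{equation}\label{eq:ER}
 \E[I_k\norm{R_k}]\leq C\Bigl(r+\gamma_k+\E[I_k\delta(2\norm{\Delta_{k-\ell}})]+\E[W_k\ind_{\{2\gamma_kW_k>r\}}]\Bigr).
\end{equation}

\begin{proof}[Proof of (i)]
Fix $s>0$ and take $r=s\sqrt{\gamma_k}$ in \eqref{eq:ER}. The last expectation is at most
\[
 2s^{-1}\sqrt{\gamma_k}\,\E[W_k^2\ind_{\{2\sqrt{\gamma_k}W_k>s\}}]=o(\sqrt{\gamma_k}).
\]
By Lemma~\ref{lem:convex}(b), there is a constant $C_s$ such that $\delta(2t)\leq st+C_st^2$ for all $t\geq0$. Together with \eqref{eq:L2}, this gives $\limsup_k\gamma_k^{-1/2}\E[I_k\norm{R_k}]\leq Cs$, with $C$ independent of $s$. Thus $\E[I_k\norm{R_k}]=o(\sqrt{\gamma_k})$, and Lemma~\ref{lem:weights}(a) shows that $\sum_k\gamma_k\Pi_{n,k}I_kR_k$ is $o(\sqrt{\gamma_n})$ in $L^1$. All the $I_k$ equal one on $\{\tau_N=\infty\}$. Letting $N\to\infty$, we obtain $\sum_k\gamma_k\Pi_{n,k}R_k=o_{\Prob}(\sqrt{\gamma_n})$.

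Next, $\E[\norm{D_k}^2]\to0$ by Lemma~\ref{lem:convex}(d) and bounded convergence. The $D_k$ are orthogonal within each residue class modulo $\ell$, so
\[
 \E\Bigl[\Bigl\|\sum_k\gamma_k\Pi_{n,k}D_k\Bigr\|^2\Bigr]\leq\ell\sum_k\gamma_k^2p_{n,k}^2\E[\norm{D_k}^2]=o(\gamma_n).
\]
The first term of \eqref{eq:variation} is exponentially small. Lemma~\ref{lem:weights}(d), applied to $(\xi_k)_k$, concludes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
By the Borel--Cantelli lemma, almost surely $W_k\leq k^{1/q}$ for large $k$, and then $2\gamma_kW_k\leq\sqrt{\gamma_k}$ for large $k$, because $1/q<\gamma/2$. Let $\omega_k\coloneqq\omega(Z_k;\mu_{k-\ell},\sqrt{\gamma_k})$ and $U_k\coloneqq\omega_k-\E[\omega_k\mid\F_{k-\ell}]$. By \eqref{eq:R} and Lemma~\ref{lem:convex}(c), almost surely for large $k$,
\[
 \norm{R_k}\leq U_k+C\sqrt{\gamma_k}+C\delta(2\norm{\Delta_{k-\ell}})
 \leq U_k+C\sqrt{\gamma_k}+\varepsilon_{k-1}\norm{\Delta_{k-1}},
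\]
where $0\leq\varepsilon_k\to0$. The second inequality uses $\delta(t)=o(t)$, $\Delta_k\to0$ and $\norm{\Delta_{k-\ell}}\leq\norm{\Delta_{k-1}}+\sqrt{\gamma_k}$. Both $\xi_k+D_k$ and $U_k$ are centered given $\F_{k-\ell}$ and bounded in norm by $2L(Z_k)+2\E[L(\bX)]$. We apply Lemma~\ref{lem:weights}(c) to the first sequence, and in dimension one to the second. By \eqref{eq:variation} and Lemma~\ref{lem:weights}(a), there is a finite random variable $C_0$ such that
\[
 \norm{\Delta_n}\leq C_0\sqrt{\gamma_n\log n}+\sum_{k=k_0+1}^n\gamma_kp_{n,k}\varepsilon_{k-1}\norm{\Delta_{k-1}}.
\]
Lemma~\ref{lem:weights}(b) gives the rate.
\end{proof}

\begin{proof}[Proof of (iii)]
Since $2\gamma/(2\gamma-1)\geq2/\gamma$, assertion (ii) applies. Take $r=\gamma_k^{1-1/q}$ in \eqref{eq:ER}. The last expectation is at most $(2\gamma_k/r)^{q-1}\E[W_k^q]=O(\gamma_k^{1-1/q})$. We have $\delta(t)\leq Ct^{1+\alpha}$ for all $t\geq0$, so \eqref{eq:L2} and Jensen's inequality give
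\[
 \E[I_k\norm{R_k}]=O\bigl(\gamma_k^{1-1/q}+\gamma_k^{(1+\alpha)/2}\bigr).
\]
Both $\gamma(1-1/q)$ and $\gamma(1+\alpha)/2$ exceed $1/2$. Hence $\sum_kk^{-1/2}I_k\norm{R_k}<\infty$ almost surely. By Lemma~\ref{lem:convex}(d) and \eqref{eq:L2}, $\E[I_k\norm{D_k}^2]=O(\gamma_k^{\beta/2})$ with $\beta>0$. Thus $\sum_kk^{-1/2}I_kD_k$ converges almost surely, as a sum of $\ell$ martingales bounded in $L^2$. Letting $N\to\infty$ and using Kronecker's lemma, we obtain $\sum_{k\leq n}(D_k+R_k)=o(\sqrt n)$ almost surely.

Summation by parts and (ii) give
\[
 \sum_{k=k_0}^nh(Z_k;\mu_{k-1})=\sum_{k=k_0}^n\frac{\Delta_{k-1}-\Delta_k}{\gamma_k}=O\bigl(n^{\gamma/2}\sqrt{\log n}\bigr)=o(\sqrt n)\quad\as
\]
Summing \eqref{eq:split} now yields $(n-\ell+1)H(\bar\mu_n-\mu^*)=-\sum_{k=\ell}^{n+1}\xi_k+o(\sqrt n)$ almost surely. The limit distribution follows from the central limit theorem for stationary $(\ell-1)$-dependent sequences \citep{HR48}. The rate follows from the Hartman--Wintner law of the iterated logarithm in each residue class modulo $\ell$.
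\end{proof}

\subsection{Convergence of the learned quantities}

The quantities $\theta_j$, $A_j$, $t_j$ and $a_j$ are $\F_{n_j}$-measurable, with $\norm{t_j}_\infty\leq j$ and $\norm{a_j}_\infty\leq2\ell j$. Conditioning on $\A^{\otimes\ell}$ acts separately on each coordinate and commutes with integration over a coordinate. Hence $h^{\A}$ is symmetric and centered, and its Hoeffding projections are the $\psi_r^{\A}$.

\begin{lemma}\label{lem:learn}
Almost surely, as $j\to\infty$:
\begin{enumerate}[label=(\alph*)]
\item $\norm{\theta_j-\mu^*}\leq\min(2\epsilon_j,\norm{\widetilde\mu_{n_j}-\mu^*})$ for all large $j$;
\item $A_j\to H^{-1}$;
\item $\norm{t_j-h^{\A}}_2\to0$ and $\norm{a_j-\ell\psi_1^{\A}}_2\to0$;
\item $b_j\coloneqq\int a_j\,dP-\int t_j\,dP^{\otimes\ell}=o(2^{-j/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a)} We use the theorem of \citet{RS71}: a nonnegative adapted sequence with $\E[V_i\mid\mathcal G_{i-1}]\leq V_{i-1}+z_i$, where the $z_i\geq0$ are $\mathcal G_{i-1}$-measurable and almost surely summable, converges almost surely. Let $V_i\coloneqq\norm{\mu_i^{\mathrm{SGD}}-\mu^*}^2$, $G_i\coloneqq G(\mu_i^{\mathrm{SGD}})-G(\mu^*)\geq0$ and $\mathcal G_i\coloneqq\F_{iM\ell}$. The subgradient inequality gives
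\[
 \E[V_i\mid\mathcal G_{i-1}]\leq V_{i-1}-2\gamma_iG_{i-1}+C\gamma_i^2,
\]
so $(V_i)_i$ is almost surely bounded. For $0<a<2\gamma-1$, it follows that
\[
 \E[i^aV_i\mid\mathcal G_{i-1}]\leq(i-1)^aV_{i-1}+\Bigl(\bigl(i^a-(i-1)^a\bigr)V_{i-1}-2i^a\gamma_iG_{i-1}\Bigr)_++Ci^a\gamma_i^2.
\]
By Lemma~\ref{lem:convex}(a), $G_i\geq cV_i$ for a random $c>0$. Since $1/i=o(\gamma_i)$, the positive part vanishes for large $i$. Thus $V_i=O(i^{-a})$ almost surely. At time $n_j$, the pilot is therefore at distance $O(2^{-aj/2})=o(\epsilon_j)$ from $\mu^*$. For large $j$, the ball defining $\theta_j$ contains $\mu^*$, and projection onto it does not increase the distance to $\mu^*$.

\emph{(b)} Given $\F_{n_j}$, column $m$ of $\widehat H_j$ has mean
$(\Phi(\theta_j+\epsilon_je_m)-\Phi(\theta_j-\epsilon_je_m))/(2\epsilon_j)$.
By (a), for large $j$ this is within $\delta(3\epsilon_j)/\epsilon_j=o(1)$ of $He_m$. The mean squared deviation of the column from this conditional mean is at most $\E[L(\bX)^2]\epsilon_j^{-2}2^{-j}$, which is summable. Hence $\widehat H_j\to H$ almost surely.

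\emph{(c)} Let $E_j$ denote conditional expectation given $\cP_j^\ell$ under $P^{\otimes\ell}$. We condition on $\F_{n_j}$. A cell of probability $p>0$ receives a binomial number $N$ of the $d2^j$ training windows. Given $N$, the mean squared difference between $t_{j+1}$ and $E_jy_j$ on this cell is at most $(j+1)^2/\max(N,1)\leq2(j+1)^2/(N+1)$. Since $\E[1/(N+1)]\leq1/(d2^jp)$,
\[
 \E\bigl[\norm{t_{j+1}-E_jy_j}_2^2\bigr]\leq2(j+1)^2K_j^\ell2^{-j}.
\]
This is summable by \eqref{eq:growth}, so $\norm{t_{j+1}-E_jy_j}_2\to0$ almost surely. Projection onto a ball is $1$-Lipschitz, and therefore
\[
 \norm{E_jy_j-E_jh^*}_2\leq\kappa(\theta_j)^{1/2}+\norm{h^*\ind_{\{\norm{h^*}>j+1\}}}_2,
\]
which tends to zero by (a) and Lemma~\ref{lem:convex}(d). Finally, $E_jh^*\to h^{\A}$ in $L^2$ by martingale convergence. This proves the first limit.

Let $\rho_j\coloneqq\sum_{B\in\cP_j}|Q_j(B)-P(B)|\leq2$. The Cauchy--Schwarz inequality gives
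\[
 \E[\rho_j^2]\leq\sum_{B:P(B)>0}\frac{\Var(Q_j(B))}{P(B)}\leq K_j2^{-j}=O(2^{-3j/4}).
\]
Hence $\sum_jj2^{j/2}\rho_j^2<\infty$, and
\begin{equation}\label{eq:rho}
 j\rho_j^2=o(2^{-j/2})\quad\as
\end{equation}
Replacing the factors $Q_j$ by $P$ one at a time gives $\norm{a_{j+1}-\Lambda_Pt_{j+1}}_\infty\leq2\ell^2(j+1)\rho_j\to0$. The operator $\Lambda_P$ is bounded from $L^2(P^{\otimes\ell})$ to $L^2(P)$, and $\Lambda_Ph^{\A}=\ell\psi_1^{\A}$. The second limit follows.

\emph{(d)} We expand $P^{\otimes\ell}=(Q_j+(P-Q_j))^{\otimes\ell}$ in $\int t_{j+1}\,dP^{\otimes\ell}$. The terms of order zero and one in $P-Q_j$ add up to $\int\Lambda_{Q_j}t_{j+1}\,dP=\int a_{j+1}\,dP$. Since $t_{j+1}$ is constant on the cells of $\cP_j^\ell$,
\[
 \norm{b_{j+1}}\leq(j+1)\sum_{r=2}^\ell\binom\ell r\rho_j^r\leq3^\ell(j+1)\rho_j^2,
\]
and \eqref{eq:rho} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

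For $n,k\geq\ell$, we define
\begin{gather*}
 \eta_k\coloneqq\ell\psi_1^{\A}(X_k)+M\ind_{\{M\mid k\}}(h^*-h^{\A})(Z_k),\qquad
 T_n\coloneqq\sum_{k=\ell}^n\eta_k,\\
 S_n\coloneqq n(\widetilde\mu_n-\mu^*)+H^{-1}T_n.
\end{gather*}
The main step is to prove that
\begin{equation}\label{eq:representation}
 S_n=o\bigl(\sqrt{n\log\log n}\bigr)\quad\as\qquad\text{and}\qquad S_n=o_{\Prob}(\sqrt n).
\end{equation}
In each residue class modulo $M\ell$, the $\eta_k$ are independent, identically distributed, centered and square-integrable. By the Hartman--Wintner theorem and Doob's inequality, $T_j^*\coloneqq\max_{n\leq n_{j+1}}\norm{T_n}$ satisfies
\begin{equation}\label{eq:T}
 T_j^*=O\bigl(\sqrt{2^j\log j}\bigr)\quad\as\qquad\text{and}\qquad\E[T_j^*]\leq C2^{j/2}.
\end{equation}

\smallskip\noindent\emph{Decomposition within a stage.}\enspace
For $j\geq1$, we set
\[
 \phi_j\coloneqq a_j-\ell\psi_1^{\A},\qquad
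 f_j\coloneqq h(\cdot;\theta_j)-t_j-(h^*-h^{\A}),\qquad
 \sigma_j^2\coloneqq\norm{\phi_j}_2^2+\norm{f_j}_2^2.
\]
By Lemmas~\ref{lem:learn} and~\ref{lem:convex}(d), $\sigma_j\to0$ almost surely. The integrals $\bar\phi_j$ and $\bar f_j$ of these functions under $P$ and $P^{\otimes\ell}$ satisfy $\bar\phi_j+\bar f_j=\Phi(\theta_j)+b_j$. For $n$ in stage $j$, with all sums over $n_j<k\leq n$, \eqref{eq:Y} gives
\begin{equation}\label{eq:stage}
 \sum Y_k=T_n-T_{n_j}+(n-n_j)\Phi(\theta_j)+B_n+B_n',
\end{equation}
where
\begin{align*}
 B_n&\coloneqq\sum\bigl(\phi_j(X_k)-\bar\phi_j\bigr)+M\sum\chi_k\bigl(f_j(Z_k)-\bar f_j\bigr),\\
 B_n'&\coloneqq(n-n_j)b_j+\Bigl(M\sum\chi_k-(n-n_j)\Bigr)\bar f_j-M\sum\bigl(\ind_{\{M\mid k\}}-\chi_k\bigr)(h^*-h^{\A})(Z_k).
\end{align*}
In $B_n'$, the coefficient of $\bar f_j$ is bounded by $M+\ell$, and the last sum has at most $\ell-1$ nonzero terms. Moreover, $(h^*-h^{\A})(Z_k)=o(\sqrt k)$ almost surely, by square integrability and the Borel--Cantelli lemma. With Lemma~\ref{lem:learn}(d), it follows that the maximum of $\norm{B_n'}$ over stage $j$ is $o(2^{j/2})$ almost surely.

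Let $B_j^*$ be the maximum of $\norm{B_n}$ over stage $j$. The windows with $\chi_k=1$ lie inside the stage. Splitting them into $\ell$ residue classes modulo $M\ell$, we write $B_n$ as $\ell+1$ sums, each having independent, identically distributed and centered terms given $\F_{n_j}$. We also have $\norm{\phi_j}\leq\ell\norm{\psi_1^{\A}}+2\ell j$ and $\norm{f_j}\leq2L+\norm{h^{\A}}+j$ pointwise. Lemma~\ref{lem:max} and Doob's inequality give
\begin{equation}\label{eq:B}
 B_j^*=o\bigl(\sqrt{2^j\log j}\bigr)\quad\as\qquad\text{and}\qquad\E[B_j^*\mid\F_{n_j}]\leq C2^{j/2}\sigma_j.
\end{equation}

\smallskip\noindent\emph{A recursion over the stages.}\enspace
Substituting \eqref{eq:stage} into \eqref{eq:sum}, we obtain
\[
 S_n-S_{n_j}=(n-n_j)\bigl(\theta_j-\mu^*-A_j\Phi(\theta_j)\bigr)+(H^{-1}-A_j)(T_n-T_{n_j})-A_j(B_n+B_n').
\]
By Lemma~\ref{lem:learn}(a,b) and $\delta(t)=o(t)$, almost surely,
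\begin{align*}
 \norm{\theta_j-\mu^*-A_j\Phi(\theta_j)}
 &\leq\norm{I_d-A_jH}_{\op}\norm{\theta_j-\mu^*}+\norm{A_j}_{\op}\,\delta(\norm{\theta_j-\mu^*})\\
 &\leq o(1)\norm{\widetilde\mu_{n_j}-\mu^*}
 \leq\frac{o(1)}{n_j}\bigl(\norm{S_{n_j}}+\norm{H^{-1}}_{\op}T_j^*\bigr).
\end{align*}
Put $u_j\coloneqq\max_{n\leq n_j}\norm{S_n}$ and $C_H\coloneqq2\norm{H^{-1}}_{\op}$. Since $n-n_j\leq2n_j$, there is a random sequence $\varepsilon_j\to0$ such that, almost surely for large $j$,
\begin{equation}\label{eq:u}
 u_{j+1}\leq\tfrac54u_j+\varepsilon_j\bigl(T_j^*+2^{j/2}\bigr)+C_HB_j^*.
\end{equation}
As $5/4<\sqrt2$, \eqref{eq:T}, \eqref{eq:B} and \eqref{eq:u} imply $u_j=o(\sqrt{2^j\log j})$ almost surely. Since $n$ is of order $2^j$ in stage $j$, this proves the first part of \eqref{eq:representation}.

For the second part, fix $s>0$ and set $z_j\coloneqq T_j^*+2^{j/2}+C_Hs^{-1}B_j^*\ind_{\{\sigma_j\leq s\}}$. By \eqref{eq:T} and \eqref{eq:B}, $\E[z_j]\leq C2^{j/2}$, with $C$ independent of $s$ and $j$. Almost surely, \eqref{eq:u} gives $u_{j+1}\leq\frac54u_j+sz_j$ for large $j$. Iterating from the random index at which this inequality starts to hold, we obtain
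\[
 2^{-j/2}u_j\leq o(1)+s\,2^{-j/2}\sum_{i=1}^{j-1}(5/4)^{j-1-i}z_i\quad\as
\]
The last term has expectation at most $Cs$. Thus $\limsup_j\Prob[2^{-j/2}u_j>x]\leq Cs/x$ for every $x>0$. Letting $s\to0$ completes the proof of \eqref{eq:representation}.

\smallskip\noindent\emph{Rates and limit distributions.}\enspace
The almost sure rate follows from \eqref{eq:representation} and \eqref{eq:T}.

If $\A$ is the Borel $\sigma$-field, then $h^{\A}=h^*$ and $T_n=\ell\sum_{k=\ell}^n\psi_1(X_k)$. The central limit theorem and the Hartman--Wintner theorem in $\R^d$ give the limit distribution and the exact limit superior in (i). The equivalence with $\widehat\mu_n$ follows from \eqref{eq:offline} below. By \eqref{eq:rho},
\[
 \Bigl\|\int a_ja_j^\top\,d(Q_{j-1}-P)\Bigr\|_{\op}\leq(2\ell j)^2\rho_{j-1}\to0\quad\as,
\]
while $\int a_ja_j^\top\,dP\to\ell^2\zeta_1$ by Lemma~\ref{lem:learn}(c). Hence $\widehat V_j\to\Voff$ almost surely.

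If $M=1$, let $f(\bx)\coloneqq(h^*-h^{\A})(\bx)+\sum_{i=1}^\ell\psi_1^{\A}(x_i)$. The sums $T_n$ and $\sum_{k=\ell}^nf(Z_k)$ differ by a bounded number of boundary terms, hence by $O_{\Prob}(1)$. The kernel $f$ is symmetric and centered. Its Hoeffding projections are $\psi_1$ and $\psi_r-\psi_r^{\A}$ for $r\geq2$. By \eqref{eq:longrun}, its long-run covariance is $\Sigma_{\A}$. The central limit theorem of \citet{HR48} and \eqref{eq:representation} prove (ii).\qed

\section{Offline estimation and covariance comparison}

\subsection{Long-run covariances}

We recall a calculation from \citet[Appendix~B.2]{GS26}. Let $f$ be a symmetric, centered, square-integrable kernel with Hoeffding projections $f^{(r)}$. Two windows at lag $k<\ell$ share $\binom{\ell-k}r$ subsets of size $r$, and projections indexed by different subsets are uncorrelated. Since $\sum_{k=1}^{\ell-1}\binom{\ell-k}r=\binom\ell{r+1}$,
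\begin{equation}\label{eq:longrun}
 \lim_{n\to\infty}\frac1n\Var\Bigl(\sum_{k=\ell}^nf(Z_k)\Bigr)=\sum_{r=1}^\ell w_r\Var(f^{(r)}),\qquad\text{with }w_1=\ell^2.
\end{equation}

\subsection{Expansion of the offline estimator}

We check that the classical expansion \citep{Bose98} holds under our assumptions. We use the Basic Corollary of \citet{HP93}. It states that if convex random functions equal $\frac12u^\top Hu+U_n^\top u+o_{\Prob}(1)$ for each $u$, with $U_n=O_{\Prob}(1)$, then their minimizers equal $-H^{-1}U_n+o_{\Prob}(1)$. The two subgradient inequalities give
\begin{equation}\label{eq:sandwich}
 0\leq g(\bx;\mu^*+v)-g(\bx;\mu^*)-v^\top h^*(\bx)\leq\norm v\,\norm{h(\bx;\mu^*+v)-h^*(\bx)}.
\end{equation}
Let $J_n(\bx)$ be $n$ times the middle expression, with $v=u/\sqrt n$. Then $\E[J_n(\bX)]\to\frac12u^\top Hu$, and $\E[J_n(\bX)^2]=o(n)$ by Lemma~\ref{lem:convex}(d). The $U$-statistic with kernel $J_n$ has variance at most $\ell\,\E[J_n(\bX)^2]/n=o(1)$. By the projection theorem of \citet{Hoeffding48}, applied to the kernel $h^*$,
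\[
 n\bigl(\widehat G_n(\mu^*+u/\sqrt n)-\widehat G_n(\mu^*)\bigr)=\tfrac12u^\top Hu+\frac\ell{\sqrt n}\sum_{k=1}^nu^\top\psi_1(X_k)+o_{\Prob}(1).
\]
Consequently,
\begin{equation}\label{eq:offline}
 \sqrt n(\widehat\mu_n-\mu^*)=-\frac\ell{\sqrt n}H^{-1}\sum_{k=1}^n\psi_1(X_k)+o_{\Prob}(1).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:optimal}}

Fix $u\in\R^d$ and let $d_s\coloneqq s^{-1}(g(\bX;\mu^*+su)-g(\bX;\mu^*))$. Then $|d_s|\leq L(\bX)\norm u$, and $d_s\to u^\top h^*(\bX)$ in $L^2$ by \eqref{eq:sandwich} and Lemma~\ref{lem:convex}(d). The objective function $G_s$ of $(1+sv)P$ satisfies
\[
 \frac{G_s(\mu^*+su)-G_s(\mu^*)}{s^2}=\frac1s\E\Bigl[d_s\prod_{i=1}^\ell(1+sv(X_i))\Bigr]
 \xrightarrow[s\to0]{}\tfrac12u^\top Hu+\ell u^\top\E[v(X_1)\psi_1(X_1)].
\]
The left-hand side is convex in $u$ and is minimized at $(\mu_s^*-\mu^*)/s$. The deterministic case of the Basic Corollary concludes the proof.\qed

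\section{Properties of the objective function}\label{sec:convex}

For $r>0$ and $\rho\coloneqq2\sqrt d\,r$, we define
\begin{align*}
 \omega(\bx;u,r)&\coloneqq\min\Bigl\{2L(\bx),\ \frac1r\sum_{i=1}^d\bigl(g(\bx;u+\rho e_i)+g(\bx;u-\rho e_i)-2g(\bx;u)\bigr)\Bigr\},\\
 \kappa(u)&\coloneqq\E\bigl[\norm{h(\bX;u)-h^*(\bX)}^2\bigr].
\end{align*}
Part (c) below replaces the density estimates of \citet[Appendix~C]{GS26}. It rests on the elementary fact that second differences of a convex function control the oscillation of its subgradients, which allows the expectation to be expressed through $G$.

\begin{lemma}\label{lem:convex}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item For every $R>0$, there is $c_R>0$ such that $G(\mu^*+v)-G(\mu^*)\geq c_R\norm v^2$ for $\norm v\leq R$.
\item We have $\Phi(\mu^*)=0$, $\delta(t)=o(t)$ as $t\to0$, and $\delta(t)\leq Ct$ for all $t\geq0$.
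\item If $\norm{v-u}\leq r$, then $\norm{h(\bx;v)-h(\bx;u)}\leq\omega(\bx;u,r)$. For all $u\in\R^d$ and $r>0$,
\[
 \E[\omega(\bX;u,r)]\leq C\bigl(r+\delta(2\norm{u-\mu^*})\bigr).
\]
\item The function $\kappa$ is bounded, and $\kappa(u)\to0$ as $u\to\mu^*$. If $\E[L(\bX)^q]<\infty$ with $q>2$, then $\kappa(u)\leq C\norm{u-\mu^*}^\beta$, where $\beta\coloneqq(q-2)/(q-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a)} For small $R$, this follows from Assumption~\ref{ass:quad}. It extends to every $R$ because $t\mapsto(G(\mu^*+tv)-G(\mu^*))/t$ is nondecreasing on $(0,\infty)$.

\emph{(b)} Let $e$ be a unit vector. From $te^\top\Phi(\mu^*)\leq G(\mu^*+te)-G(\mu^*)=O(t^2)$, we get $\Phi(\mu^*)=0$. For fixed $s>0$ and $v\to0$, uniformly in $e$,
\begin{align*}
 s\norm v\,e^\top\Phi(\mu^*+v)&\leq G(\mu^*+v+s\norm ve)-G(\mu^*+v)\\
 &=s\norm v\,e^\top Hv+\tfrac12s^2\norm v^2e^\top He+o(\norm v^2).
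\end{align*}
Hence $\limsup_{t\to0}\delta(t)/t\leq s\norm H_{\op}/2$, and $s$ is arbitrary. The global bound follows because $\Phi$ is bounded.

\emph{(c)} The function $F(w)\coloneqq g(\bx;u+w)-g(\bx;u)-w^\top h(\bx;u)$ is convex and nonnegative. The ball of radius $2r$ about $0$ lies in the convex hull of the points $\pm\rho e_i$. For every unit vector $e$, we therefore have
\[
 r\,e^\top\bigl(h(\bx;v)-h(\bx;u)\bigr)\leq F(v-u+re)-F(v-u)\leq\sum_{i=1}^d\bigl(F(\rho e_i)+F(-\rho e_i)\bigr).
\]
The linear terms cancel in each pair, which proves the first assertion. Next,
\begin{align*}
 G(u+\rho e_i)+G(u-\rho e_i)-2G(u)&\leq\rho\,e_i^\top\bigl(\Phi(u+\rho e_i)-\Phi(u-\rho e_i)\bigr)\\
 &\leq2\rho^2\norm H_{\op}+2\rho\,\delta(\norm{u-\mu^*}+\rho).
\end{align*}
Since $\delta(a+\rho)\leq\delta(2a)+\delta(2\rho)\leq\delta(2a)+C\rho$, the second assertion follows.

\emph{(d)} Let $U\coloneqq\norm{h(\bX;u)-h^*(\bX)}\leq2L(\bX)$. By (c), applied at $\mu^*$, $\E[U]\leq C\norm{u-\mu^*}$. For every $K>0$,
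\[
 \kappa(u)\leq CK\norm{u-\mu^*}+4\E[L(\bX)^2\ind_{\{2L(\bX)>K\}}].
\]
We let $u\to\mu^*$ and then $K\to\infty$. The last assertion follows from H\"older's inequality $\E[U^2]\leq\E[U]^\beta\,\E[U^q]^{1/(q-1)}$.
\end{proof}

\section{Probabilistic and matrix estimates}\label{sec:tools}

\subsection{Weighted sums}

In this subsection, $H$ is any symmetric positive definite matrix, of any dimension, with smallest eigenvalue $\lambda$, and $k_0$ satisfies $\gamma_{k_0}\norm H_{\op}\leq1/2$. For $n\geq k\geq k_0$, let
\[
 \Pi_{n,k}\coloneqq\prod_{i=k+1}^n(I-\gamma_iH),\qquad
 p_{n,k}\coloneqq\norm{\Pi_{n,k}}_{\op}=\prod_{i=k+1}^n(1-\lambda\gamma_i).
\]
All sums are over $k_0<k\leq n$.

\begin{lemma}[{\citealp[Lemmas~D.2, D.3, D.4 and~D.6]{GS26}}]\label{lem:weights}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For fixed $k$, $p_{n,k}=O(e^{-cn^{1-\gamma}})$ for some $c>0$. For $a\geq0$, $\sum\gamma_kp_{n,k}k^{-a}=O(n^{-a})$. Consequently, $\sum\gamma_kp_{n,k}x_k=o(n^{-a})$ whenever $x_k=o(k^{-a})$.
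\item If $0\leq u_n\leq C\sqrt{\gamma_n\log n}+\sum\gamma_kp_{n,k}\varepsilon_{k-1}u_{k-1}$ for all $n>k_0$, with $0\leq\varepsilon_k\to0$, then $u_n=O(\sqrt{\gamma_n\log n})$.
\item If $(U_k)_k$ is adapted, $\E[U_k\mid\F_{k-\ell}]=0$ and $\E[\norm{U_k}^q\mid\F_{k-\ell}]\leq C$ for some $q>2/\gamma$, then $\sum\gamma_k\Pi_{n,k}U_k=O(\sqrt{\gamma_n\log n})$ almost surely.
\item If $(\xi_k)_k$ is strictly stationary, centered, square-integrable and $(\ell-1)$-dependent, with long-run covariance $\Sigma$, then $\gamma_n^{-1/2}\sum\gamma_k\Pi_{n,k}\xi_k$ converges in distribution to the centered Gaussian law with covariance $\int_0^\infty e^{-tH}\Sigma e^{-tH}\,dt$.
\end{enumerate}
\end{lemma}

\subsection{Sums with vanishing variance}

For independent centered real random variables $V_i$, Corollary~1.8 of \citet{Nagaev79} and Etemadi's inequality \citep[Theorem~22.5]{Billingsley95} give absolute constants $C,c>0$ such that, for every $x>0$,
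\begin{equation}\label{eq:FN}
 \Prob\Bigl[\max_m\Bigl|\sum_{i\leq m}V_i\Bigr|\geq x\Bigr]\leq\frac C{x^3}\sum_i\E[|V_i|^3]+C\exp\Bigl(-\frac{cx^2}{\sum_i\E[V_i^2]}\Bigr).
\end{equation}

\begin{lemma}\label{lem:max}
Let $\pi$ be a probability measure and let $F\geq0$ belong to $L^2(\pi)$. For each $j$, let $\varphi_j$ be an $\F_{n_j}$-measurable random function with values in $\R^d$. Suppose that $\norm{\varphi_j}\leq F+Cj$ pointwise and that $\int\norm{\varphi_j}^2\,d\pi\to0$ almost surely. Let $W_{j,1},\ldots,W_{j,m_j}$, with $m_j\leq C2^j$, be independent with law $\pi$ and independent of $\F_{n_j}$. Then
\[
 \max_{m\leq m_j}\Bigl\|\sum_{i\leq m}\Bigl(\varphi_j(W_{j,i})-\int\varphi_j\,d\pi\Bigr)\Bigr\|=o\bigl(\sqrt{2^j\log j}\bigr)\quad\as
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi_j$ is real-valued. Let $\varphi_j'\coloneqq\varphi_j\ind_{\{F\leq2^{j/2}\}}$. Since $\sum_j2^j\pi(F>2^{j/2})<\infty$, almost surely for large $j$ we have $\varphi_j(W_{j,i})=\varphi_j'(W_{j,i})$ for all $i$. As $j\leq2\cdot2^{j/2}$,
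\[
 m_j\int|\varphi_j-\varphi_j'|\,d\pi\leq C2^{j/2}\int F^2\ind_{\{F>2^{j/2}\}}\,d\pi=o(2^{j/2}).
\]
It therefore suffices to bound the maximum $M_j'$ obtained with $\varphi_j'$ in place of $\varphi_j$. Fix $x,s>0$. Applying \eqref{eq:FN} conditionally on $\F_{n_j}$ gives, for $j\geq3$,
\[
 \Prob\Bigl[M_j'\geq x\sqrt{2^j\log j},\ \int\varphi_j^2\,d\pi\leq s\Bigr]
 \leq\frac C{x^32^{j/2}}\Bigl(j^3+\int F^3\ind_{\{F\leq2^{j/2}\}}\,d\pi\Bigr)+Cj^{-c'x^2/s},
\]
where $c'>0$ does not depend on $j$, $x$ or $s$. The first term is summable, since $\sum_j2^{-j/2}F^3\ind_{\{F\leq2^{j/2}\}}\leq CF^2$. The second is summable if $s<c'x^2$. Almost surely, $\int\varphi_j^2\,d\pi\leq s$ for large $j$. The Borel--Cantelli lemma thus gives $M_j'<x\sqrt{2^j\log j}$ for large $j$, and $x$ is arbitrary.
\end{proof}

\end{document}
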